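\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[UKenglish]{babel}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\title{Symmetry breaking and multiplicity for the Nirenberg problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Nirenberg problem for the spherical harmonic $Y_{3,2}$ has at least eleven solutions, and we find the symmetry group of each of them.
Five solutions were known from a computer-assisted proof.
Our proof needs no computer and extends to curvatures with the symmetry of any Platonic solid.
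We also show that a spherical harmonic with $n$ positive nodal domains is the curvature of at least $n-1$ conformal metrics.
\end{abstract}

\tableofcontents

\section{Introduction}

Given a smooth function $K$ on the unit sphere $S^2\subset\R^3$, the \emph{Nirenberg problem} is to find a metric $e^{2u}g_{\text{round}}$ whose Gauss curvature is $K$.
In terms of $u$, this is the equation
\begin{equation}\label{eq:pde}
1-\Delta u=Ke^{2u}.
\end{equation}
Obstructions to solving it were found in \cite{KW}, and sufficient conditions in \cite{Moser73,Hong,CY87,CY88,Han}, among others.

Less is known about \emph{non-uniqueness}.
The degree computed in \cite{CGY,Anderson} is a signed count of solutions.
It bounds their number from below when $K$ is a regular value of the curvature map, a condition that is generic but hard to check for a given $K$.
There are generic multiplicity results for related equations too, see \cite{ABE} for scalar curvature in higher dimensions and \cite{DLR} for the mean field equation.

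A second question concerns \emph{symmetries}.
If $K$ is positive somewhere and invariant under a finite subgroup of $O(3)$ without a common fixed point on $S^2$, then there is an invariant solution \cite[Theorem 1.6]{Anderson}.
Solutions with less symmetry than $K$ are harder to find.
Following numerical experiments in \cite{Cortes}, Platt \cite{Platt} studied the spherical harmonic $K=Y_{3,2}$, whose symmetry group is the tetrahedral group $T_d$ of order $24$.
Using verified numerics, he proved that there are at least five solutions: one with symmetry group $T_d$ and four with symmetry group $S_3$.
We know of no better lower bound for this curvature.

Our main theorem adds six solutions of a new symmetry type.

\begin{theorem}\label{thm:main}
Let $K=Y_{3,2}$, or more generally $K=Y_{3,2}+c$ for any constant $c>-\max Y_{3,2}$.
Then \eqref{eq:pde} has at least eleven distinct solutions.
Their stabilisers in $O(3)$ are exactly $T_d$ for one of them, exactly $S_3$ for four of them, and exactly $\Z_2\times\Z_2$ for the remaining six.
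\end{theorem}

This is a case of a general symmetry breaking result.
Let $W\subset O(3)$ be the full symmetry group of a Platonic solid.
A \emph{pole} of $W$ is a point $v\in S^2$ lying on at least two mirror planes of $W$, and $W_v$ denotes its stabiliser.
Throughout, $\int$ is integration over $S^2$ against the area measure \emph{normalised to have total mass one}.

\begin{theorem}\label{thm:platonic}
Let $K\in C^\infty(S^2)$ be $W$-invariant, non-constant and positive somewhere.
Then \eqref{eq:pde} has a $W$-invariant solution $u_0$.
Moreover, for every pole $v$ satisfying
\begin{equation}\label{eq:good}
K(v)\le\max\Big\{0,\int K\Big\}\qquad\text{or}\qquad\Delta K(v)>0,
\end{equation}
there is a solution $u_v$ whose stabiliser in $W$ is exactly $W_v$.
All these solutions are distinct.
\end{theorem}

Only the statement about the $u_v$ is new here, since $u_0$ is provided by the result quoted above.
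Our third theorem assumes no symmetry, and no non-degeneracy of the solutions.

\begin{theorem}\label{thm:nodal}
Let $K\in C^\infty(S^2)$ satisfy $\Delta K(p)<0$ at every critical point $p$ with $K(p)>0$.
If $\{K>0\}$ has at least $n$ connected components, then \eqref{eq:pde} has at least $n-1$ solutions.
\end{theorem}

\begin{corollary}\label{cor:harmonics}
If $K$ is a spherical harmonic of positive degree with $n$ positive nodal domains, then \eqref{eq:pde} has at least $n-1$ solutions.
In particular, for $K=Y_{l,m}$ there are at least $|m|(l-|m|+1)-1$ solutions if $m\neq0$, and at least $\lfloor l/2\rfloor$ if $m=0$.
\end{corollary}

So every $Y_{l,m}$ with $l\ge2$ is a curvature, which covers the cases of odd degree listed as unknown in \cite{Cortes}.
Much of this existence statement also follows from \cite{CY88,Han,Anderson}; the point of Corollary~\ref{cor:harmonics} is the count.
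The closest earlier count is in \cite{DLR}.
It gives at least $n-1$ solutions of the mean field equation, for generic data and for parameter in $(8\pi,16\pi)$.
The Nirenberg problem corresponds to the excluded value $8\pi$.

Theorem~\ref{thm:platonic} is proved by minimisation.
First, we attach to each pole $v$ a convex cone of functions that are larger on the side of each mirror containing $v$.
A minimiser of the energy in this cone solves \eqref{eq:pde}, and a minimising sequence can concentrate only at $v$.
Second, an explicit test function shows that no $W$-invariant function is a minimiser in the cone.
Theorem~\ref{thm:nodal} is proved by counting the mountain passes needed to connect functions that concentrate in different components of $\{K>0\}$.

Several ingredients come from elsewhere.
Variational arguments in cones of monotone functions appear in \cite{ST,BNW}, and inequalities across the mirrors of a reflection group are used in \cite{AF}.
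Conditions like \eqref{eq:good} go back to \cite{Hong,CY88}, and our test functions are adapted from Hersch \cite{Hersch}.
The role of the sign of $\Delta K$ in blow-up is known from \cite{CGY,ChenLin}.
For mountain passes in a ball see \cite{Schechter}, and for the local structure of mountain pass points see \cite{Hofer}.

We prove no upper bounds.
In particular, we do not know whether $Y_{3,2}$ has exactly eleven solutions, and we do not claim that five of ours coincide with those certified in \cite{Platt}.

Section~\ref{sec:background} sets up the variational problem.
Theorems~\ref{thm:main} and~\ref{thm:platonic} are proved in Section~\ref{sec:cones}, and Theorem~\ref{thm:nodal} and its corollary in Section~\ref{sec:passes}.
Appendix~\ref{sec:values} lists further examples.

\section{Background}\label{sec:background}

\subsection{The Nirenberg problem}

Let $K$ be smooth and positive somewhere.
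For $u\in H^1=H^1(S^2)$ put
\[
B(u)=\int Ke^{2u},\qquad J(u)=\int|\nabla u|^2+2\int u-\log B(u),
\]
with $J(u)=+\infty$ if $B(u)\le0$.
Adding a constant to $u$ does not change $J$.
By the Moser--Trudinger inequality \cite{Moser71}, for every $q<\infty$ the map $u\mapsto e^{2u}$ from $H^1$ to $L^q$ is smooth, and takes weakly convergent sequences to strongly convergent ones.
Hence $J:H^1\to(-\infty,+\infty]$ is continuous, weakly sequentially lower semicontinuous, and smooth where it is finite.
With $\rho_u=Ke^{2u}/B(u)$ we have
\begin{align}
\tfrac12J'(u)\psi&=\int\ip{\nabla u}{\nabla\psi}+\int(1-\rho_u)\psi,\label{eq:first}\\
\tfrac12J''(u)[\psi,\psi]&=\int|\nabla\psi|^2-2\int\rho_u\psi^2+2\Big(\int\rho_u\psi\Big)^2.\label{eq:second}
\end{align}
Critical points are smooth by elliptic regularity.
The solutions of \eqref{eq:pde} are precisely the critical points with $B(u)=1$, so they correspond bijectively to critical points modulo constants.

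\subsection{Spherical harmonics and reflection groups}\label{sec:groups}

In polar coordinates, $Y_{l,m}$ is a constant multiple of $P_l^{m}(\cos\theta)\cos(m\varphi)$ for $m\ge0$, and of $P_l^{|m|}(\cos\theta)\sin(|m|\varphi)$ for $m<0$.
It satisfies $\Delta Y_{l,m}=-l(l+1)Y_{l,m}$.
After a rotation, $Y_{3,2}$ is a positive multiple of $x_1x_2x_3$, see \cite[Section 2.2]{Platt}.
An isometry preserving $x_1x_2x_3$ permutes its four maxima, which form a regular tetrahedron.
Thus the stabiliser of $x_1x_2x_3$ in $O(3)$ is the group $T_d$ of signed permutations with an even number of minus signs.

Let $W$ be the full symmetry group of a Platonic solid.
A \emph{root} is a unit normal $\alpha$ of a mirror plane of $W$.
We write $\sigma_\alpha$ for the reflection in that plane, and $H_\alpha=\{x\in S^2:\ip{x}{\alpha}>0\}$.
The group $W$ is generated by reflections, and so is each $W_v$ \cite[Theorem 1.12]{Humphreys}.
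It acts irreducibly on $\R^3$.
Therefore the roots span $\R^3$, the only invariant vector is $0$, and every invariant quadratic form on $\R^3$ is a multiple of $|a|^2$.

The mirrors of $T_d$ are the six planes $x_i=\pm x_j$.
Its poles are the six points $\pm e_i$, with stabiliser $\Z_2\times\Z_2$, and the eight points $(\pm1,\pm1,\pm1)/\sqrt3$, with stabiliser $S_3$.

\subsection{Geometric analysis}

Let $S(u)=\int|\nabla u|^2+2\int u-\log\int e^{2u}$.
We use the inequalities
\begin{equation}\label{eq:onofri}
S(u)\ge0\ \text{ for all }u\in H^1,\qquad S(w)\ge\tfrac12\int|\nabla w|^2\ \text{ if }\int xe^{2w}=0.
\end{equation}
The first is due to Onofri \cite{Onofri}, and gives $J\ge-\log\max K$.
The second is the sharp form, due to Gui and Moradifam \cite{GM}, of an inequality of Aubin \cite{Aubin}.

For $p\in S^2$ and $0<\eps\le1$, let $\phi=\phi_{p,\eps}$ be the conformal map given by $\zeta\mapsto\eps\zeta$ in the stereographic coordinate that sends $p$ to $0$ and $-p$ to $\infty$.
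Define $|\phi'|$ by $\phi^*g_{\text{round}}=|\phi'|^2g_{\text{round}}$, so that $\eps\le|\phi'|\le\eps^{-1}$.
For $u_\phi=u\circ\phi+\log|\phi'|$ and continuous $F$, we have the standard identities
\begin{equation}\label{eq:conformal}
S(u_\phi)=S(u),\quad\int(F\circ\phi)e^{2u_\phi}=\int Fe^{2u},\quad1-\Delta u_\phi=|\phi'|^2\,(1-\Delta u)\circ\phi.
\end{equation}
Conversely $u=u_\phi\circ\phi^{-1}+b$, where the \emph{bubble} $b=b_{p,\eps}=\log|(\phi^{-1})'|$ is given by
\[
e^{b}=\frac{4\eps}{4\eps^2+(1-\eps^2)r^2},\qquad r=|x-p|.
\]
It satisfies $S(b)=0$ and $\int e^{2b}=1$.
For $\eps<1$ it is a strictly increasing function of $\ip{x}{p}$, so $\int xe^{2b}$ is a positive multiple of $p$.
A metric of curvature one on $S^2$ is isometric to the round metric, so the bubbles are the only solutions of $1-\Delta u=e^{2u}$.

Let $\Pi_p$ be the orthogonal projection of $\R^3$ onto $p^\perp$, and $y=\Pi_px$.
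The normalised measure of the set $\{r\le r_0\}$ is $r_0^2/4$, and $|y|^2=r^2-r^4/4$.
Direct integration therefore gives, as $\eps\to0$,
\begin{equation}\label{eq:moments}
\begin{gathered}
\int re^{2b}=O(\eps),\qquad\int r^2e^{2b}=(8+o(1))\,\eps^2|\log\eps|,\qquad\int r^3e^{2b}=O(\eps^2),\\
\int ye^{2b}=0,\qquad\int y\otimes y\,e^{2b}=(4\Pi_p+o(1))\,\eps^2|\log\eps|.
\end{gathered}
\end{equation}

The next two propositions are known, see \cite{Hersch} and \cite{CY87} respectively.
We include the short proofs because we allow changes of sign.

\begin{proposition}\label{prop:hersch}
If $f\in L^1(S^2)$ and $\int f=1$, then $\int f\,\phi_{p,\eps}^{-1}=0\in\R^3$ for some $p$ and $\eps$.
\end{proposition}

\begin{proof}
The integral is a continuous function of $\xi=(1-\eps)p$ in the open unit ball.
By dominated convergence it extends continuously to the closed ball, with boundary values $-\xi$.
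By Brouwer's theorem it has a zero.
\end{proof}

\begin{proposition}\label{prop:concentration}
Suppose that $\int e^{2u_k}=1$, that $J(u_k)\le C$, and that $\int|\nabla u_k|^2\to\infty$.
After passing to a subsequence, there are $\phi_k=\phi_{p_k,\eps_k}$ with $p_k\to p$ and $\eps_k\to0$, such that $w_k=(u_k)_{\phi_k}$ is bounded in $H^1$ and $\int xe^{2w_k}=0$.
Furthermore, $\int Fe^{2u_k}\to F(p)$ for every continuous $F$, and
\[
K(p)>0,\qquad\liminf J(u_k)\ge-\log K(p).
\]
\end{proposition}

\begin{proof}
Choose $\phi_k$ by applying Proposition~\ref{prop:hersch} to $e^{2u_k}$.
Then $\int xe^{2w_k}=0$ and $\int e^{2w_k}=1$, and
\[
S(w_k)=S(u_k)=J(u_k)+\log B(u_k)\le C+\log\max K.
\]
By \eqref{eq:onofri}, $\int|\nabla w_k|^2$ is bounded, and hence so is $2\int w_k=S(w_k)-\int|\nabla w_k|^2$.
The Dirichlet energy is conformally invariant and $u_k=w_k\circ\phi_k^{-1}+b_{p_k,\eps_k}$, so necessarily $\eps_k\to0$.
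Pass to a subsequence with $p_k\to p$.
Then $F\circ\phi_k\to F(p)$ in $L^2$, while $e^{2w_k}$ is bounded in $L^2$.
So \eqref{eq:conformal} gives $\int Fe^{2u_k}\to F(p)$.
The last claims follow by taking $F=K$, since $S\ge0$ implies $B(u_k)\ge e^{-J(u_k)}$.
\end{proof}

\section{Construction of the symmetric solutions}\label{sec:cones}

In this section $W$ and $K$ are as in Theorem~\ref{thm:platonic}, and $v$ is either a pole of $W$ or the zero vector.
Allowing $v=0$ lets us construct $u_0$ along with the other solutions.
Each subsection contains one step of the proof.

\subsection{A cone of monotone functions}

Define
\[
\C_v=\big\{f\in L^2(S^2):\ f\ge f\circ\sigma_\alpha\text{ a.e.\ on }H_\alpha\text{, for every root $\alpha$ with }\ip{\alpha}{v}\ge0\big\}.
\]

\begin{proposition}\label{prop:cone}
\begin{enumerate}
\item The set $\C_v$ is a closed convex cone. It contains every $W$-invariant $L^2$-function and every continuous non-decreasing function of $\ip{x}{v}$.
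\item If $f\in\C_v\cap H^1$, and $h\ge0$ is bounded and $W$-invariant, then $hf$ and $he^{2f}$ lie in $\C_v$.
\item Every $f\in\C_v$ is $W_v$-invariant and satisfies $\int fx=tv$ for some $t\ge0$. If $\int fx=0$, then $f$ is $W$-invariant.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two points follow from the definition and $\ip{\sigma_\alpha x}{v}=\ip{x}{v}-2\ip{x}{\alpha}\ip{\alpha}{v}$.

If $\ip{\alpha}{v}=0$, then the defining inequality holds for both $\alpha$ and $-\alpha$, so $f=f\circ\sigma_\alpha$.
These reflections generate $W_v$, which gives the invariance.
For every root with $\ip{\alpha}{v}\ge0$,
\begin{equation}\label{eq:moment-sign}
\Big\langle\int fx,\alpha\Big\rangle=\int_{H_\alpha}(f-f\circ\sigma_\alpha)\ip{x}{\alpha}\ge0,
\end{equation}
with equality if and only if $f=f\circ\sigma_\alpha$.
The roots orthogonal to $v$ span $v^\perp$, so $\int fx$ is a multiple of $v$.
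If $v\ne0$, some root has $\ip{\alpha}{v}>0$, so the multiple is non-negative.
If $\int fx=0$, then equality always holds in \eqref{eq:moment-sign}, and $f$ is invariant under every reflection in $W$.
\end{proof}

In particular, $\C_0$ is the space of $W$-invariant functions.
Put
\[
m_v=\inf\{J(u):u\in\C_v\cap H^1\}.
\]
This is finite, because $J$ is bounded below and $B(sK)>0$ for large $s$.

\subsection{Minimisers in the cone are solutions}

\begin{proposition}\label{prop:solution}
If $u\in\C_v\cap H^1$ satisfies $J(u)=m_v$ and $B(u)=1$, then $u$ solves \eqref{eq:pde}.
\end{proposition}

\begin{proof}
Write $K=K_+-K_-$ for the decomposition into positive and negative parts, and let $f=u-1+K_+e^{2u}$.
By Proposition~\ref{prop:cone}, $f\in\C_v$.
The functional
\[
w\mapsto\int\Big(\tfrac12|\nabla w|^2+\tfrac12w^2+\tfrac12K_-e^{2w}-fw\Big)
\]
is continuous, convex and coercive on $H^1$.
It therefore has a minimiser $\hat u$, which is a weak solution of
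\begin{equation}\label{eq:auxiliary}
-\Delta\hat u+\hat u+K_-e^{2\hat u}=f.
\end{equation}

\textbf{The function $\hat u$ lies in $\C_v$.}
Let $\alpha$ be a root with $\ip{\alpha}{v}\ge0$, and $\sigma=\sigma_\alpha$.
The function $\hat u\circ\sigma-\hat u$ is odd under $\sigma$, so it has zero trace on $\partial H_\alpha$.
Let $\chi\in H^1$ be its positive part on $H_\alpha$, extended by zero.
Subtract \eqref{eq:auxiliary} from its composition with $\sigma$, and test with $\chi$.
Since $K_-\circ\sigma=K_-$, this gives
\[
\int\big(|\nabla\chi|^2+\chi^2\big)+\int K_-\big(e^{2\hat u\circ\sigma}-e^{2\hat u}\big)\chi=\int(f\circ\sigma-f)\chi\le0.
\]
Both terms on the left are non-negative, so $\chi=0$, as required.

\textbf{The function $\hat u$ equals $u$.}
Let $\psi=\hat u-u$.
By convexity, $u+s\psi\in\C_v$ for $0\le s\le1$, so $J'(u)\psi\ge0$.
On the other hand, $1-Ke^{2u}=u+K_-e^{2u}-f$, so \eqref{eq:first} and \eqref{eq:auxiliary} give
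\[
\tfrac12J'(u)\psi=-\int\big(|\nabla\psi|^2+\psi^2\big)-\int K_-\big(e^{2\hat u}-e^{2u}\big)(\hat u-u).
\]
Hence $\psi=0$, and \eqref{eq:auxiliary} becomes \eqref{eq:pde}.
\end{proof}

\subsection{Existence of minimisers}

\begin{proposition}\label{prop:attained}
The infimum $m_0$ is attained.
For a pole $v$, the infimum $m_v$ is attained if $K(v)\le0$, or if $K(v)>0$ and $m_v<-\log K(v)$.
\end{proposition}

\begin{proof}
Take a minimising sequence $u_k\in\C_v$ with $\int e^{2u_k}=1$.
Suppose that $\int|\nabla u_k|^2\to\infty$, and let $p\in S^2$ be the point from Proposition~\ref{prop:concentration}.
Since $e^{2u_k}\in\C_v$, Proposition~\ref{prop:cone} shows that $p=\lim\int xe^{2u_k}$ is a non-negative multiple of $v$.
This is impossible if $v=0$.
If $v$ is a pole, then $p=v$, so $K(v)>0$ and $m_v\ge-\log K(v)$, contrary to the assumption.

Hence a subsequence of $u_k-\int u_k$ converges weakly in $H^1$.
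The limit lies in the closed convex set $\C_v$, and is a minimiser by lower semicontinuity.
\end{proof}

\subsection{Instability of the invariant solution}

By Propositions~\ref{prop:solution} and~\ref{prop:attained}, there is a $W$-invariant solution $u_0$ with $J(u_0)=m_0$.
The next proposition is the source of the symmetry breaking.

\begin{proposition}\label{prop:strict}
For every pole $v$ we have $m_v<m_0$.
\end{proposition}

\begin{proof}
Let $h=e^{2u_0}$ and $\rho=Kh$, and write $Q(\psi)=\int|\nabla\psi|^2-2\int\rho\psi^2$.
Equation \eqref{eq:pde} gives
\[
\Delta h=\big(2-2\rho+4|\nabla u_0|^2\big)h.
\]
For smooth $\chi$, integration by parts gives $\int|\nabla(\chi h)|^2=\int\big(h^2|\nabla\chi|^2-\chi^2h\Delta h\big)$.
The terms containing $\rho$ then cancel in $Q(\chi h)$, leaving
\[
Q(\chi h)=\int h^2\big(|\nabla\chi|^2-2\chi^2-4\chi^2|\nabla u_0|^2\big).
\]
Since $\sum_i|\nabla x_i|^2=2$ and $\sum_ix_i^2=1$, we obtain
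\[
\sum_{i=1}^3Q(x_ih)=-4\int h^2|\nabla u_0|^2.
\]
This is negative, because $K$, and therefore $u_0$, is not constant.

The quadratic form $a\mapsto Q(\ip{x}{a}h)$ on $\R^3$ is $W$-invariant, so it is a multiple of $|a|^2$.
Thus $\psi=\ip{x}{v}h$ satisfies
\[
Q(\psi)=-\frac43\int h^2|\nabla u_0|^2<0.
\]
Also $\int\rho\psi=0$, because the vector $\int\rho hx$ is $W$-invariant.
By \eqref{eq:second},
\[
J(u_0+s\psi)=m_0+s^2Q(\psi)+o(s^2).
\]
For $s>0$, the function $u_0+s\psi$ lies in $\C_v$ by Proposition~\ref{prop:cone}, which proves the claim.
\end{proof}

\subsection{Determining the symmetry groups}

\begin{proof}[Proof of Theorem~\ref{thm:platonic}]
We have already constructed $u_0$.
Let $v$ be a pole satisfying \eqref{eq:good}.
We first check that Proposition~\ref{prop:attained} applies, which is clear if $K(v)\le0$.
If $0<K(v)\le\int K$, then Proposition~\ref{prop:strict} gives
\[
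m_v<m_0\le J(0)=-\log\int K\le-\log K(v).
\]
If $K(v)>0$ and $\Delta K(v)>0$, we use the bubble $b=b_{v,\eps}\in\C_v$.
A Taylor expansion of $K$ at $v$ in the coordinate $y=\Pi_vx$, together with \eqref{eq:moments}, gives
\[
B(b)=K(v)+(2\Delta K(v)+o(1))\,\eps^2|\log\eps|.
\]
So $m_v\le J(b)=-\log B(b)<-\log K(v)$ for small $\eps$.

Hence there is a minimiser $u_v\in\C_v$.
After adding a constant, it solves \eqref{eq:pde} by Proposition~\ref{prop:solution}.
It is not $W$-invariant, because $J(u_v)=m_v<m_0$.
By Proposition~\ref{prop:cone}, it is $W_v$-invariant and
\[
\int u_vx=tv\qquad\text{with }t>0.
\]
An isometry preserving $u_v$ must fix this vector, so the stabiliser of $u_v$ in $W$ is exactly $W_v$.
The same vector distinguishes the $u_v$ from one another, and from $u_0$, for which $\int u_0x=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a rotation, $K=ax_1x_2x_3+c$ with $a>0$.
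This function is positive somewhere, its stabiliser in $O(3)$ is $T_d$, and $\int K=c$.
We have $K=c$ at the six poles $\pm e_i$, and $K<c$ at the four poles $(\pm1,\pm1,\pm1)/\sqrt3$ with an odd number of minus signs.
These ten poles satisfy \eqref{eq:good}, so Theorem~\ref{thm:platonic} gives $1+4+6=11$ solutions.
Their stabilisers in $T_d$ are the groups listed in Section~\ref{sec:groups}.
Finally, an isometry preserving a solution $u$ also preserves $K=(1-\Delta u)e^{-2u}$, so it lies in $T_d$.
\end{proof}

\section{Construction of the mountain pass solutions}\label{sec:passes}

In this section $K$ is as in Theorem~\ref{thm:nodal}, and $n\ge2$.
We work in the Hilbert space $E=\{u\in H^1:\int u=0\}$ with norm $\|u\|^2=\int|\nabla u|^2$.
The critical points of $J$ on $E$ correspond bijectively to the solutions of \eqref{eq:pde}.
We may assume that there are only finitely many, since otherwise there is nothing to prove.
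The centre of mass of $u$ is denoted by $P(u)=\int xe^{2u}/\int e^{2u}$.

\subsection{A priori estimate}

\begin{proposition}\label{prop:apriori}
For every $C$ there is $R>0$ such that every $u\in E$ with $J(u)\le C$ and $\|u\|\ge R$ has the following properties.
\begin{enumerate}
\item We have $P(u)\neq0$, and $K$ is positive at $P(u)/|P(u)|$.
\item There is no $\tau\in(-\infty,0)\cup[1,\infty)$ for which
\begin{equation}\label{eq:meanfield}
-\Delta u=\tau(\rho_u-1).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The first point is immediate from Proposition~\ref{prop:concentration}.

\textbf{An identity of Kazdan--Warner type.}
Let $u$ solve \eqref{eq:meanfield} with $\tau\ne0$, so that $u$ is smooth, and let $f=\ip{x}{a}$ with $a\in\R^3$.
Since $\nabla^2f=-fg_{\text{round}}$, integration by parts gives $\int\Delta u\,\ip{\nabla u}{\nabla f}=0$.
Using \eqref{eq:meanfield} twice, we get
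\[
\int\rho_u\ip{\nabla u}{\nabla f}=\int\ip{\nabla u}{\nabla f}=\tau\int f\rho_u.
\]
After another integration by parts, the left hand side equals $\int f\rho_u-\frac{1}{2B(u)}\int\ip{\nabla K}{\nabla f}e^{2u}$.
Hence
\begin{equation}\label{eq:kw}
\int\ip{\nabla K}{\nabla f}e^{2u}=2(1-\tau)\int fKe^{2u}.
\end{equation}

Now suppose that the second point fails for pairs $(u_k,\tau_k)$ with $J(u_k)\le C$ and $\|u_k\|\to\infty$.
Add constants so that $\int e^{2u_k}=1$, and take $\phi_k,p_k,\eps_k,w_k,p$ from Proposition~\ref{prop:concentration}.
Write $b_k=b_{p_k,\eps_k}$ and $r=|x-p_k|$.

\textbf{The limit point is critical.}
For $a=p_k$ we have $|\nabla f|\le r$ and $\int fKe^{2u_k}\to K(p)>0$.
So \eqref{eq:kw}, the Cauchy--Schwarz inequality and \eqref{eq:moments} give, for a constant $C'$,
\begin{equation}\label{eq:tau}
|1-\tau_k|\le C'\int(r\circ\phi_k)e^{2w_k}\le C'\Big(\int e^{4w_k}\Big)^{1/2}\Big(\int r^2e^{2b_k}\Big)^{1/2}=O\big(\eps_k|\log\eps_k|^{1/2}\big).
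\end{equation}
Thus $\tau_k\to1$, and so $\tau_k\ge1$ for large $k$.
Passing to the limit in \eqref{eq:kw} for arbitrary fixed $a$ gives $\nabla K(p)=0$.
By the hypothesis on $K$, we have $\Delta K(p)<0$.

\textbf{Comparison with a bubble.}
Let $h_k=\log|\phi_k'|$, which satisfies $1-\Delta h_k=|\phi_k'|^2$ and $|h_k|\le|\log\eps_k|$.
Put $\tilde w_k=w_k-(1-\tau_k)h_k$.
By \eqref{eq:tau}, $\tilde w_k-w_k\to0$ uniformly.
By \eqref{eq:conformal} and \eqref{eq:meanfield},
\[
-\Delta\tilde w_k=\tau_k\Big(\frac{K\circ\phi_k}{B(u_k)}e^{2w_k}-1\Big).
\]
The right hand side is bounded in $L^2$, so $\tilde w_k$ is bounded in $H^2$.
Along a subsequence, $w_k$ therefore converges uniformly to a function $w$ with $1-\Delta w=e^{2w}$ and $\int xe^{2w}=0$.
The only bubble with this centre of mass is $w=0$.
Since $u_k=w_k\circ\phi_k^{-1}+b_k$, we conclude that
\begin{equation}\label{eq:bubble}
e^{2u_k}=(1+o(1))\,e^{2b_k}\quad\text{uniformly on }S^2.
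\end{equation}

\textbf{The sign of $1-\tau_k$.}
Let $q_k=P(u_k)/|P(u_k)|$ and $z=\Pi_{q_k}x$.
This choice of centre makes $\int ze^{2u_k}=0$.
By \eqref{eq:bubble} and \eqref{eq:moments}, $|P(u_k)-p_k|\le\int re^{2u_k}=O(\eps_k)$.
Hence $|q_k-p_k|=O(\eps_k)$, and $z=\Pi_{p_k}x+O(\eps_k)$ uniformly.
Using \eqref{eq:bubble} and \eqref{eq:moments} again,
\[
\int z\otimes z\,e^{2u_k}=(4\Pi_p+o(1))\,\eps_k^2|\log\eps_k|,\qquad\int|x-q_k|^3e^{2u_k}=O(\eps_k^2).
\]
Take $f=\ip{x}{q_k}$.
In the coordinate $z$ near $q_k$, the vector field $\nabla f$ is $-fz$, and $f=1+O(|z|^2)$.
So Taylor's theorem gives
\[
\ip{\nabla K}{\nabla f}=-\ip{\nabla K(q_k)}{z}-\nabla^2K(q_k)(z,z)+O(|x-q_k|^3).
\]
This holds on all of $S^2$, since it is trivial where $|x-q_k|$ is bounded below.
Inserting it into \eqref{eq:kw} yields
\[
-(4\Delta K(p)+o(1))\,\eps_k^2|\log\eps_k|=2(1-\tau_k)(K(p)+o(1)).
\]
For large $k$ the left hand side is positive and the right hand side is not, which is a contradiction.
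\end{proof}

\subsection{The energy near a solution}

\begin{proposition}\label{prop:local}
Let $u\in E$ be a critical point with $J(u)=c$.
Then $u$ has arbitrarily small convex open neighbourhoods that meet at most two connected components of $\{J<c\}\subset E$.
\end{proposition}

\begin{proof}
\textbf{A negative direction.}
Choose $\phi=\phi_{p,\eps}$ by applying Proposition~\ref{prop:hersch} to $\rho_u$.
Let $\psi_1,\psi_2,\psi_3$ be the components of $\phi^{-1}$, and $b=b_{p,\eps}$.
Then $\int\rho_u\psi_i=0$ and $\sum_i\psi_i^2=1$, and conformal invariance gives $\sum_i\int|\nabla\psi_i|^2=2$.
By \eqref{eq:second}, $\sum_iJ''(u)[\psi_i,\psi_i]=0$.

Suppose that $J''(u)$ is positive semidefinite.
Then each $\psi_i$ lies in its kernel, so $-\Delta\psi_i=2\rho_u\psi_i$.
But also $-\Delta\psi_i=2e^{2b}\psi_i$, and therefore $1-\Delta u=\rho_u=e^{2b}=1-\Delta b$.
This makes $u-b$ constant, and then $K$ constant, which is false.
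As $J$ is unchanged by adding constants, there is thus a unit vector $e\in E$ with $J''(u)[e,e]<0$.

\textbf{The neighbourhood.}
For small $\delta>0$, the function $s\mapsto J(u+se+w)$ is strictly concave on $[-\delta,\delta]$ for every $w\perp e$ with $\|w\|\le\delta$.
In particular $J(u\pm\delta e)<c$.
Choose $0<\delta'\le\delta$ so that $J<c$ on the two convex sets $\{u\pm\delta e+w:w\perp e,\ \|w\|<\delta'\}$, and let
\[
U=\{u+se+w:\ |s|<\delta,\ w\perp e,\ \|w\|<\delta'\}.
\]
By concavity, from any point of $U$ we can move along $e$ or along $-e$ to one of the two convex sets without increasing $J$.
This proves the claim.
\end{proof}

\subsection{Deforming the sublevel sets}\label{sec:deformation}

Write $\{K>0\}$ as a disjoint union of non-empty open sets $\Omega_1,\dots,\Omega_n$, and pick $p_i\in\Omega_i$.
In this paragraph, we regard functions as elements of $E$ by subtracting their means.
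As $\eps\to0$ we have $J(b_{p_i,\eps})\to-\log K(p_i)$ and $\|b_{p_i,\eps}\|\to\infty$.
So for small $\eps_0$, the functional $J$ is bounded on the $n$ curves $\{b_{p_i,\eps}:0<\eps\le\eps_0\}$.
The endpoints $b,b'$ of any two of these curves are joined by the path $s\mapsto\frac12\log\big((1-s)e^{2b}+se^{2b'}\big)$, along which $B>0$.
We can therefore fix $C$ so that all $n$ curves lie in a single connected component of
\[
Y=\{u\in E:J(u)<C\}.
\]
Take $R$ from Proposition~\ref{prop:apriori}, and for $c\le C$ define
\[
O=\{u\in Y:\|u\|>R\},\qquad O_i=\Big\{u\in O:\frac{P(u)}{|P(u)|}\in\Omega_i\Big\},\qquad X_c=O\cup\{J<c\}.
\]
Then $O$ is the disjoint union of the open sets $O_i$, and $O_i$ contains $b_{p_i,\eps}$ for small $\eps$.
By Proposition~\ref{prop:apriori} with $\tau=1$, all critical points in $Y$ satisfy $\|u\|<R$.

\begin{proposition}\label{prop:deformation}
Let $c<C$, and let $U\subset Y$ be an open set containing all critical points at level $c$.
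Then there are $\gamma>0$ and a continuous map $\Phi:Y\to Y$ such that $\Phi(O_i)\subset O_i$ for all $i$, and $\Phi(X_{c+\gamma})\subset X_c\cup U$.
\end{proposition}

\begin{proof}
Choose $d>0$ so that $U$ contains the open ball of radius $2d$ around each critical point at level $c$.
Choose $0<\gamma_0<C-c$ so that $[c-\gamma_0,c+\gamma_0]$ contains no critical value except possibly $c$.
Let $Z$ be the closed set of all $u\in E$ with $|J(u)-c|\le\gamma_0$ and $\|u\|\le R$ that have distance at least $d$ from every critical point at level $c$.
It contains no critical points.
Put $\Lambda(u)=\{0\}$ if $\|u\|<R$, and $\Lambda(u)=[0,\infty)$ if $\|u\|=R$.

\textbf{A lower bound for the slope.}
We claim that there is $\delta>0$ with
\begin{equation}\label{eq:slope}
\|\nabla J(u)-2\lambda u\|>\delta\qquad\text{for all }u\in Z,\ \lambda\in\Lambda(u).
\end{equation}
We have $\nabla J(u)=2u-2G(u)$, where $G(u)\in E$ solves $-\Delta G(u)=\rho_u-1$.
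If the claim fails, there are $u_k\in Z$ and $\lambda_k\in\Lambda(u_k)$ with $(1-\lambda_k)u_k-G(u_k)\to0$.
Along a subsequence, $u_k\to u$ weakly.
Since $B(u_k)\ge e^{-C}$, it follows that $G(u_k)\to G(u)$ strongly.
The $\lambda_k$ are bounded, because $\lambda_k\ne0$ only if $\|u_k\|=R$.
So we may assume $\lambda_k\to\lambda\ge0$.

If $\lambda=1$, then $G(u)=0$, that is, $Ke^{2u}$ is a positive constant.
Then $K\ge0$ and $1/K$ is integrable.
But $K$ has a zero, since $\{K>0\}$ is disconnected, and a smooth non-negative function vanishes to at least second order at a zero.
So $1/K$ is not integrable, and this case does not occur.

Hence $\lambda\neq1$ and $u_k\to u$ strongly.
The limit lies in $Z$ and solves \eqref{eq:meanfield} with $\tau=1/(1-\lambda)\in(-\infty,0)\cup[1,\infty)$.
By Proposition~\ref{prop:apriori}, $\|u\|<R$.
Then $\lambda_k=0$ for large $k$, so $u$ is a critical point in $Z$.
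This contradiction proves \eqref{eq:slope}.

\textbf{A vector field.}
For $u\in Z$, let $\lambda\in\Lambda(u)$ minimise the left hand side of \eqref{eq:slope}, and let $V_u$ be the unit vector in the direction $2\lambda u-\nabla J(u)$.
Then $\ip{\nabla J(u)}{V_u}<-\delta$.
If $\|u\|=R$, then also $\ip{u}{V_u}\ge0$, and we tilt $V_u$ slightly towards $u$ to make this strict while keeping the first inequality.
These strict inequalities persist, for the fixed vector $V_u$, on a neighbourhood of $u$ in $Y$.
If $\|u\|<R$, we take this neighbourhood inside the open ball of radius $R$.

Patch these vectors together with the zero vector on $Y\setminus Z$, using a locally Lipschitz partition of unity.
The result is a locally Lipschitz vector field $V$ on $Y$ with $\|V\|\le1$ and
\[
\ip{\nabla J}{V}\le0\ \text{ on }Y,\qquad\ip{\nabla J}{V}\le-\delta\ \text{ on }Z,\qquad\ip{u}{V(u)}\ge0\ \text{ if }\|u\|\ge R.
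\]

\textbf{The flow.}
The flow $\Phi_t$ of $V$ exists for all $t\ge0$, because it has bounded speed and does not increase $J$.
It maps $O$ into itself, hence also each $O_i$ and $X_c$.
Let $\Phi=\Phi_d$ and $0<\gamma<\min\{\gamma_0,\delta d\}$.

Suppose that $u\in X_{c+\gamma}$ and $\Phi(u)\notin X_c\cup U$.
Then $\Phi_t(u)\notin X_c$ for $0\le t\le d$, so $\|\Phi_t(u)\|\le R$ and $c\le J(\Phi_t(u))<c+\gamma$.
As the speed is at most one, $\Phi_t(u)$ also keeps distance at least $d$ from the critical points at level $c$.
Thus the trajectory stays in $Z$, and $J(\Phi(u))<c+\gamma-\delta d<c$, which is a contradiction.
\end{proof}

\subsection{Counting the solutions}

\begin{proof}[Proof of Theorem~\ref{thm:nodal}]
Let $X$ be an open set with $O\subset X\subset Y$.
Its connected components are path-connected.
Consider the equivalence relation on $\{1,\dots,n\}$ generated by declaring $i\sim j$ whenever a path in $X$ joins $O_i$ to $O_j$, and let $\beta(X)$ be the number of classes.
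Enlarging $X$ cannot increase $\beta$.
We have $\beta(O)=n$, and $\beta(Y)=1$ by the choice of $C$.

Suppose that $U\subset Y$ is open and connected, and meets at most two components of $X$.
Adding $U$ to $X$ merges at most two components, and hence at most two classes.
So
\begin{equation}\label{eq:merge}
\beta(X\cup U)\ge\beta(X)-1.
\end{equation}

Let $c<C$, and let $N(c)\ge0$ be the number of critical points at level $c$.
Give them pairwise disjoint neighbourhoods $U_j\subset Y\cap\{\|u\|<R\}$ as in Proposition~\ref{prop:local}.
Each $U_j$ meets $X_c$ only in $\{J<c\}$, so we can apply \eqref{eq:merge} to add them to $X_c$ one at a time.
The map $\Phi$ from Proposition~\ref{prop:deformation} sends a path from $O_i$ to $O_{i'}$ in $X_{c+\gamma}$ to such a path in $X_c\cup\bigcup_jU_j$.
Therefore
\[
\beta(X_{c+\gamma})\ge\beta\Big(X_c\cup\bigcup_jU_j\Big)\ge\beta(X_c)-N(c).
\]

The integer-valued function $c\mapsto\beta(X_c)$ is non-increasing.
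It equals $n$ for $c\le-\log\max K$, where $X_c=O$, and it equals $1$ for $c=C$.
It is continuous from the left, because by compactness a path in $X_c$ lies in $X_{c'}$ for some $c'<c$.
We have just shown that its jump to the right of $c$ is at most $N(c)$.
Hence $\sum_{c<C}N(c)\ge n-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:harmonics}]
A spherical harmonic of degree $l\ge1$ has $\Delta K=-l(l+1)K<0$ on all of $\{K>0\}$, so Theorem~\ref{thm:nodal} applies.
For $m\ne0$, the nodal set of $Y_{l,m}$ consists of $l-|m|$ circles of latitude and $2|m|$ meridians from pole to pole.
They cut the sphere into $2|m|(l-|m|+1)$ domains, half of which are positive.
For $m=0$ there are $l+1$ zones of alternating sign, of which $\lfloor l/2\rfloor+1$ are positive.
\end{proof}

\appendix

\section{Values at the poles}\label{sec:values}

Table~\ref{table} shows the outcome of Theorem~\ref{thm:platonic} for one curvature with each of the three Platonic symmetry groups.
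The first two curvatures are spherical harmonics.
In the third, $D$ is the product of $15$ linear forms defining the mirrors of the icosahedral group $I_h$.
Every pole with $K(v)\le0$ contributes one solution, and the last column also counts $u_0$.

\begin{table}[ht]
\centering
\caption{Lower bounds for the number of solutions of \eqref{eq:pde}.}\label{table}
\smallskip
\begin{tabular}{llrrrr}
\toprule
$W$ & $K$ & Number of poles & $|W_v|$ & $K(v)$ & Solutions\\
\midrule
$T_d$ & $x_1x_2x_3$ & 4 & 6 & $3^{-3/2}$ & $\ge11$\\
 & & 4 & 6 & $-3^{-3/2}$ & \\
 & & 6 & 4 & $0$ & \\
\midrule
$O_h$ & $x_1^4+x_2^4+x_3^4-\frac35$ & 6 & 8 & $2/5$ & $\ge21$\\
 & & 8 & 6 & $-4/15$ & \\
 & & 12 & 4 & $-1/10$ & \\
\midrule
$I_h$ & $D^2$ & 12 & 10 & $0$ & $\ge63$\\
 & & 20 & 6 & $0$ & \\
 & & 30 & 4 & $0$ & \\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{ABE} M.~Ahmedou, M.~Ben Ayed and K.~El Mehdi, \emph{On the Nirenberg problem on spheres: arbitrarily many solutions in a perturbative setting}, arXiv:2407.18622.

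\bibitem{AF} N.~D.~Alikakos and G.~Fusco, \emph{Entire solutions to equivariant elliptic systems with variational structure}, Arch. Ration. Mech. Anal. \textbf{202} (2011), 567--597.

\bibitem{Anderson} M.~T.~Anderson, \emph{The Nirenberg problem of prescribed Gauss curvature on $S^2$}, Comment. Math. Helv. \textbf{96} (2021), 215--274.

\bibitem{Aubin} T.~Aubin, \emph{Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev et un th\'eor\`eme de Fredholm non lin\'eaire pour la transformation conforme de la courbure scalaire}, J. Funct. Anal. \textbf{32} (1979), 148--174.

\bibitem{BNW} D.~Bonheure, B.~Noris and T.~Weth, \emph{Increasing radial solutions for Neumann problems without growth restrictions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{29} (2012), 573--588.

\bibitem{CGY} S.-Y.~A.~Chang, M.~J.~Gursky and P.~C.~Yang, \emph{The scalar curvature equation on 2- and 3-spheres}, Calc. Var. Partial Differential Equations \textbf{1} (1993), 205--229.

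\bibitem{CY87} S.-Y.~A.~Chang and P.~C.~Yang, \emph{Prescribing Gaussian curvature on $S^2$}, Acta Math. \textbf{159} (1987), 215--259.

\bibitem{CY88} S.-Y.~A.~Chang and P.~C.~Yang, \emph{Conformal deformation of metrics on $S^2$}, J. Differential Geom. \textbf{27} (1988), 259--296.

\bibitem{ChenLin} C.-C.~Chen and C.-S.~Lin, \emph{Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces}, Comm. Pure Appl. Math. \textbf{55} (2002), 728--771.

\bibitem{Cortes} G.~Cort\'es, M.~Esteban-Casadevall, Y.~Feng, J.~Henkel, E.~Hirst, T.~Schettini Gherardini and A.~G.~Stapleton, \emph{A machine learning approach to the Nirenberg problem}, arXiv:2602.12368.

\bibitem{DLR} F.~De Marchis, R.~L\'opez-Soriano and D.~Ruiz, \emph{Compactness, existence and multiplicity for the singular mean field problem with sign-changing potentials}, arXiv:1612.02080.

\bibitem{GM} C.~Gui and A.~Moradifam, \emph{The sphere covering inequality and its applications}, Invent. Math. \textbf{214} (2018), 1169--1204.

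\bibitem{Han} Z.-C.~Han, \emph{Prescribing Gaussian curvature on $S^2$}, Duke Math. J. \textbf{61} (1990), 679--703.

\bibitem{Hersch} J.~Hersch, \emph{Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{270} (1970), A1645--A1648.

\bibitem{Hofer} H.~Hofer, \emph{A note on the topological degree at a critical point of mountainpass-type}, Proc. Amer. Math. Soc. \textbf{90} (1984), 309--315.

\bibitem{Hong} C.~W.~Hong, \emph{A best constant and the Gaussian curvature}, Proc. Amer. Math. Soc. \textbf{97} (1986), 737--747.

\bibitem{Humphreys} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{KW} J.~L.~Kazdan and F.~W.~Warner, \emph{Curvature functions for compact 2-manifolds}, Ann. of Math. \textbf{99} (1974), 14--47.

\bibitem{Moser71} J.~Moser, \emph{A sharp form of an inequality by N.~Trudinger}, Indiana Univ. Math. J. \textbf{20} (1971), 1077--1092.

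\bibitem{Moser73} J.~Moser, \emph{On a nonlinear problem in differential geometry}, in: Dynamical systems (Salvador, 1971), Academic Press, 1973, 273--280.

\bibitem{Onofri} E.~Onofri, \emph{On the positivity of the effective action in a theory of random surfaces}, Comm. Math. Phys. \textbf{86} (1982), 321--326.

\bibitem{Platt} D.~Platt, \emph{Non-uniqueness and symmetries for the Nirenberg problem using computer assistance}, arXiv:2603.29544.

\bibitem{Schechter} M.~Schechter, \emph{A bounded mountain pass lemma without the (PS) condition and applications}, Trans. Amer. Math. Soc. \textbf{331} (1992), 681--703.

\bibitem{ST} E.~Serra and P.~Tilli, \emph{Monotonicity constraints and supercritical Neumann problems}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{28} (2011), 63--74.

\end{thebibliography}

\end{document}
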